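\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\FF{\mathbb F}
\def\Pc{\mathcal P}
\def\Fc{\mathcal F}
\def\Gc{\mathcal G}
\def\Rc{\mathcal R}
\def\ii{\sqrt{-1}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[The conjecture on roots of Ehrhart polynomials]
{The dimensions in which the conjecture\\ on roots of Ehrhart polynomials holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck, De Loera, Develin, Pfeifle and Stanley conjectured the bounds
$-d\le\Re(\alpha)\le d-1$ for the roots $\alpha$ of Ehrhart polynomials in
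dimension $d$. We prove that the upper bound is valid if and only if $d\le13$,
and that the lower bound is valid if and only if $d\le16$.
\end{abstract}

\maketitle

\section*{Introduction}

The location of the roots of Ehrhart polynomials is the subject of many papers,
among them \cite{BDDPS,BHW,Bra,BD,HHK,Hig,OS,Pfe}. A conjecture from
\cite{BDDPS} confines these roots to a vertical strip. It is known to be false
in general, and our purpose is to decide it in every dimension.

We begin with the notation. For an integral convex polytope $\Pc\subset\RR^d$ of
dimension $d$, the {\em Ehrhart polynomial} is $i(\Pc,n)=|n\Pc\cap\ZZ^d|$. The
{\em $\delta$-vector} $(\delta_0,\ldots,\delta_d)$ of $\Pc$ is determined by
\[
i(\Pc,n)=\sum_{j=0}^d\delta_j\binom{n+d-j}{d},
\]
and the {\em degree} $s$ of $\Pc$ is the largest index with $\delta_s\ne0$. We
use the following facts.
\begin{itemize}
\item The $\delta_j$ are nonnegative integers (\cite{Sta80}), and $\delta_0=1$.
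\item For $0\le i<s/2$ one has (\cite{Sta91})
\begin{equation}\label{stanley}
\delta_0+\cdots+\delta_i\le\delta_s+\cdots+\delta_{s-i}.
\end{equation}
\item For $0\le i<(d-1)/2$ one has (\cite{Hibi}, \cite[Theorem 2.14]{Stap1})
\begin{equation}\label{hibi}
\delta_d+\cdots+\delta_{d-i}\le\delta_1+\cdots+\delta_{i+1}.
\end{equation}
\end{itemize}

\begin{Conjecture}[{\cite[Conjecture 1.4]{BDDPS}}]\label{conj}
If $\dim\Pc=d$ and $i(\Pc,\alpha)=0$, then $-d\le\Re(\alpha)\le d-1$.
\end{Conjecture}

The conjecture holds for real roots \cite{BDDPS}, and Braun and Develin \cite{BD}
proved it for $d\le5$. Higashitani \cite{Hig} constructed simplices with
$\delta$-polynomial $1+mt^k$ and found by computer that they violate the upper
bound for $15\le d\le100$. Ohsugi and Shibata \cite{OS} gave a smooth Fano
polytope of dimension $124$ which violates both bounds. A narrower strip for
reflexive polytopes is studied in \cite{HHK}. As far as we know, the conjecture
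has remained open for $6\le d\le14$, and no smaller counterexample to the lower
bound has been published.

In this paper we determine the exact range of each bound.

\begin{Theorem}\label{main}
Let $d\ge1$.
\begin{itemize}
\item[(a)] The inequality $\Re(\alpha)\le d-1$ holds for all roots of the Ehrhart
polynomials of all integral convex polytopes of dimension $d$ if and only if
$d\le13$.
\item[(b)] The inequality $\Re(\alpha)\ge-d$ holds for all these roots if and
only if $d\le16$.
\end{itemize}
In particular, Conjecture \ref{conj} is true exactly for $d\le13$.
\end{Theorem}

Section 1 provides an inequality for $\delta$-vectors which is needed for (b).
The two halves of Theorem \ref{main} are Theorems \ref{positive} and
\ref{negative}. The decimal numbers in the proofs are bounds for explicit values
of elementary functions and can be checked with a calculator. No numerical root
finding is used.

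\section{An inequality for $\delta$-vectors}

The goal of this section is the following statement.

\begin{Proposition}\label{window}
Let $\Pc$ have dimension $d$ and degree $s$, and put $\ell=d+1-s$. Then
$\delta_{j-\ell+1}+\cdots+\delta_j\ge\delta_s$ whenever $\ell\le j\le s-1$.
\end{Proposition}

For $\ell=1$ this follows from Hibi's lower bound theorem \cite{Hibi}. The idea of
deriving inequalities for $\delta$-vectors from addition theorems is due to
Stapledon \cite{Stap2}. We use an addition theorem for fields, in the manner of
the linear Kemperman theorem of \cite{EL}.

\begin{Theorem}[Hou, Leung and Xiang \cite{HLX}]\label{kneser}
Let $L/K$ be a finite separable field extension, and let $U,V\subset L$ be nonzero
$K$-subspaces. Let $UV$ be the span of the products, and let $H$ be the field
$\{x\in L:xUV\subset UV\}$. Then
$\dim_KUV\ge\dim_KU+\dim_KV-\dim_KH$.
\end{Theorem}

\subsection{A functional on the canonical module}

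Let $\Rc$ be the graded $\CC$-algebra spanned by the monomials of the integer
points in the cone over $\Pc\times\{1\}$. For a facet $\Gc$ of $\Pc$, the
monomials outside the cone over $\Gc$ span a prime ideal $\mathfrak p_\Gc$. The
ring $\Rc$ is a Cohen--Macaulay domain, and the ideal $\omega$ spanned by the
interior monomials is its graded canonical module \cite[Theorem 6.3.5]{BrH}.

Fix a flag of faces
$\emptyset=\Fc_{-1}\subset\Fc_0\subset\cdots\subset\Fc_d=\Pc$ with $\dim\Fc_i=i$.
For $0\le i\le d$, let $\theta_i\in\Rc_1$ be a generic linear combination of the
monomials of the integer points in $\Pc\setminus\Fc_{i-1}$. On a face of dimension
$k$, the forms $\theta_0,\ldots,\theta_k$ restrict to generic Laurent polynomials
with nonempty supports. They therefore have no common zero on the $k$-dimensional
torus of that face. Hence $\theta_0,\ldots,\theta_d$ is a system of parameters.

Put $S=\CC[\theta_0,\ldots,\theta_d]$, and let $K\subset L$ be the fraction fields
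of $S\subset\Rc$. As an $S$-module, $\Rc$ is free with $\delta_i$ generators of
degree $i$. So
\[
\omega\cong\operatorname{Hom}_S(\Rc,S(-d-1))
\]
is free with $\delta_i$ generators of degree $d+1-i$. As $\delta_0=1$, there is,
up to a scalar, exactly one nonzero $S$-linear map $\lambda:\omega\to S$ of degree
$-d-1$. It is evaluation at $1$ under the displayed isomorphism, and it vanishes
in degrees at most $d$. Extend it to a $K$-linear map $\lambda:L\to K$. The
pairing $\lambda(xx')$ on the field $L$ is nondegenerate, so the isomorphism gives
\begin{equation}\label{dual}
\omega=\{x\in L:\lambda(x\Rc)\subset S\}.
\end{equation}

\begin{Lemma}\label{one}
One has $\lambda(1)\ne0$.
\end{Lemma}

\begin{proof}
We use induction on $d$. For $d=0$ we have $\lambda(x)=x/\theta_0$. Let $d\ge1$
and $\Fc=\Fc_{d-1}$, and let $I$ be the intersection of the $\mathfrak p_\Gc$ over
the facets $\Gc\ne\Fc$. Then $I/\omega$ is the canonical ideal of the ring
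$\Rc/\mathfrak p_\Fc$ of $\Fc$, and $\theta_dI\subset\omega$. The restrictions of
$\theta_0,\ldots,\theta_{d-1}$ to $\Fc$ form a system of the kind chosen above,
and they generate a copy of $S/\theta_dS$.

The map $x\mapsto\theta_d\lambda(x)$ induces a linear map
$\lambda':I/\omega\to S/\theta_dS$ of degree $-d$. It is nonzero, since otherwise
$\lambda(I)\subset S$, and \eqref{dual} would give $I\subset\omega$. Thus
$\lambda'$ is the functional of $\Fc$, and $\lambda'(1)\ne0$ by induction.

For $\Gc\ne\Fc$, the prime ideal $\mathfrak p_\Gc\cap S$ is nonzero and does not
contain $\theta_d$. Hence it is not contained in the height one prime
$\theta_dS$. Taking a product over $\Gc$, we find $f\in I\cap S$ whose class
$\bar f$ in $S/\theta_dS$ is nonzero. The class of
$\theta_d\lambda(f)=\theta_df\lambda(1)$ is then
$\lambda'(\bar f)=\bar f\lambda'(1)\ne0$.
\end{proof}

\subsection{A proof of Proposition \ref{window}}

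Let $W_k\subset L$ be the $K$-span of the degree $k$ part of $\omega$. It is
spanned by the free generators of degree at most $k$, so
\[
\dim_KW_k=\delta_{d+1-k}+\cdots+\delta_d .
\]
We have $W_k\subset W_{k+1}$ and $W_kW_l\subset W_{k+l}$. Moreover $1\notin W_d$,
by Lemma \ref{one}.

Put $k=d-j$, so that $\ell\le k\le d-\ell$. Let $U=K+W_\ell$ and $V=W_k$, and let
$H$ be the stabilizer of $UV$. Then
\[
HW_\ell\subset HV\subset UV\subset W_{k+\ell}\subset W_d .
\]
So $1\notin HW_\ell$, and $HU=H\oplus HW_\ell$. Theorem \ref{kneser}, applied to
$HU$ and $HV$, gives
\[
\dim W_{k+\ell}\ge\dim HU+\dim HV-\dim H\ge\dim W_\ell+\dim W_k .
\]
Since $\dim W_\ell=\delta_s$, this is the assertion. \qed

\section{The conjecture in small dimensions}

We now prove the positive half of Theorem \ref{main}.

\begin{Theorem}\label{positive}
Let $\dim\Pc=d$ and $i(\Pc,\alpha)=0$. If $d\le13$, then $\Re(\alpha)\le d-1$. If
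$d\le16$, then $\Re(\alpha)\ge-d$.
\end{Theorem}

The case $d=1$ is clear, so let $d\ge2$. In \cite{Bra,BD,Pfe}, roots are excluded
by placing the numbers $\binom{\alpha+d-j}{d}$ in a half-plane. We follow this
idea, but allow some of the numbers to lie on the wrong side and compensate for
them by inequalities between the $\delta_j$.

\subsection{How to exclude roots}

Put $w_j(z)=(z+j)(z+j+1)\cdots(z+j+d-1)$. Then
\begin{equation}\label{shift}
\begin{split}
d!\,i(\Pc,d-1+z)&=\sum_{j=0}^d\delta_{d-j}w_j(z),\\
(-1)^dd!\,i(\Pc,-d-z)&=\sum_{j=0}^d\delta_jw_j(z),
\end{split}
\end{equation}
and the question is whether these sums have a zero with $\Re(z)>0$.

Fix an integer $s$ with $1\le s\le d$, not necessarily the degree, and put
\[
c=\lceil s/2\rceil,\qquad u_j=\frac{2w_j}{w_c+w_{s-c}},\qquad
t_r=\frac{u_{r+1}}{u_r}=\frac{z+r+d}{z+r}.
\]
If $s$ is even, then $u_c=1$. If $s$ is odd, then
\[
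u_c=\frac{z+c-1+d}{z+c-1+d/2},\qquad u_{s-c}=\frac{z+c-1}{z+c-1+d/2}=2-u_c .
\]
Hence $|u_i|\le1$ for $i<s/2$ and $\Re(z)\ge0$. For $j\ge c$, the function
$u_j=u_ct_c\cdots t_{j-1}$ is a product of factors $(z+b)/(z+a)$ with $0<a\le b$.
We call such a function a {\em standard product}. Its logarithm and argument on
$\Re(z)\ge0$ are defined by adding the principal values of the factors; in
particular, the argument may exceed $\pi$. At $z=-y\ii$ with $y>0$ we have
\begin{equation}\label{factor}
\Bigl|\frac{z+b}{z+a}\Bigr|^2=\frac{b^2+y^2}{a^2+y^2},\qquad
\arg\frac{z+b}{z+a}=\arctan\frac{(b-a)y}{y^2+ab}.
\end{equation}

\begin{Lemma}\label{harmonic}
Let $f=\sum_{j=0}^dg_ju_j$, where the $g_j\ge0$ are not all zero. If
$\Im f(-y\ii)\ge0$ for all $y>0$, then $f$ has no zero with $\Re(z)>0$.
\end{Lemma}

\begin{proof}
The function $f$ is holomorphic on $\Re(z)\ge0$ and at infinity, and it is
positive for $z>0$. By the minimum principle, either $f$ is constant or
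$\Im f>0$ in the open fourth quadrant. Complex conjugation covers the first
quadrant.
\end{proof}

Until the end of this section, functions are evaluated at a point $z=-y\ii$ with
$y>0$ unless an argument is written. For $s/2<j\le s$ put
\[
e_j=\Im u_j-\max\{|\Im u_i|:s-j\le i<s/2\}.
\]

\begin{Lemma}\label{match}
{\rm (a)} Let $g_0,\ldots,g_s$ be nonnegative integers with
$g_0+\cdots+g_i\le g_s+\cdots+g_{s-i}$ for all $i<s/2$. Then
$\Im\sum_{j=0}^sg_ju_j\ge\sum_{s/2<j\le s}g_je_j$.

{\rm (b)} If $\arg u_j+\arcsin(1/|u_j|)\le\pi$, then $e_j\ge0$.
\end{Lemma}

\begin{proof}
(a) List the indices below $s/2$ in increasing order and those above $s/2$ in
decreasing order, each index $k$ being repeated $g_k$ times. By hypothesis the
second list is at least as long as the first, and entries $i$ and $j$ in the same
position satisfy $i\ge s-j$. Together with $\Im u_{s/2}=0$ for even $s$, this
proves (a).

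(b) If $\arg u_j\ge\pi/2$, then $\Im u_j\ge1$ and we are done. Let
$\arg u_j\le\pi/2$. Then $\Im u_k$ increases with $k$ for $c\le k\le j$, so it is
enough to prove $|\Im u_{s-k}|\le\Im u_k$ for these $k$.

Say that $p$ {\em dominates} $q$ if $|q|\le|p|$ and $|\Im q|\le\Im p$. Clearly
$u_c$ dominates $u_{s-c}$. For $c\le r<s$, the number $t_r$ dominates
$1/t_{s-1-r}$, because $dy/(r^2+y^2)\ge dy/((s-1-r+d)^2+y^2)$. So it remains to
show the following: if $p,p'$ dominate $q,q'$, and their arguments $\tau,\tau'\ge0$
satisfy $\tau+\tau'\le\pi/2$, then $pp'$ dominates $qq'$.

Let $\beta,\beta'\in[0,\pi/2]$ be the angles which $q,q'$ make with the real line.
Choose $\gamma\in[\tau,\max(\tau,\beta)]$ and
$\gamma'\in[\tau',\max(\tau',\beta')]$ with
$\min(\beta+\beta',\pi/2)\le\gamma+\gamma'\le\pi/2$. Then
$|q|\sin\gamma\le\Im p$ and $|q|\cos\gamma\le\Re(p)$, and likewise for $q'$.
Therefore
\[
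|\Im(qq')|\le|qq'|\sin(\gamma+\gamma')\le\Im(pp').\qedhere
\]
\end{proof}

\subsection{Estimates for the arguments}

\begin{Lemma}\label{parabola}
Let $u=\prod_k(z+b_k)/(z+a_k)$ be a standard product. Then
\begin{equation}\label{par}
\arg u\le A-\frac{\log^2(|u|/M)}{T}
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] $M>1$, $M^2\ge u(0)$, $A=\log M$ and $T=2\log M$. In this case also
$(\arg u)^2\le\log M^2\cdot\log|u|$.
\item[(b)] $\beta_k>1$, $\beta_k\ge b_k/a_k$, and
\[
M^2=\prod_k\beta_k,\qquad A=\sum_k\arcsin\frac{\beta_k-1}{\beta_k+1},\qquad
T=\sum_k\frac{\beta_k-1}{\sqrt{\beta_k}}.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We have $\log u=\sum_k\int_{a_k}^{b_k}dx/(z+x)$, and
$|1/(z+x)-1/(2x)|=1/(2x)$. So $\log u$ lies in the disc with diameter
$[0,\log u(0)]$, and hence $|\log u-A|\le A$. Both claims follow, the first
because $\sqrt{A^2-x^2}\le A-x^2/(2A)$.

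(b) The $k$th factor lies in the disc with diameter $[1,\beta]$, where
$\beta=\beta_k$. Write it as $\sqrt\beta\,e^{x+\tau\ii}$, and put
$\tau_0=\arcsin\frac{\beta-1}{\beta+1}$. The inequality defining the disc reads
$\cos\tau\ge\cos\tau_0\cosh x$. Hence $\tau\le\tau_0$, and
\[
(\tau_0-\tau)\sin\tau_0\ge\cos\tau-\cos\tau_0\ge\tfrac12x^2\cos\tau_0 .
\]
Thus $\tau\le\tau_0-x^2/(2\tan\tau_0)$, where $2\tan\tau_0=(\beta-1)/\sqrt\beta$.
Now sum over $k$ and use the Cauchy--Schwarz inequality.
\end{proof}

Let $d\le16$. To apply (b) to $u_j$, we reverse the order of the numerators:
\[
u_j=u_c\prod_{r=c}^{j-1}\frac{z+c+j-1-r+d}{z+r}.
\]
We take for the $\beta_k$ the ratios which occur for $d=16$, namely
\begin{equation}\label{beta}
\frac{c+j+15-r}{r}\quad(c\le r<j),\qquad
\text{and also }\frac{c+15}{c+7}\text{ if $s$ is odd.}
\end{equation}

The value $u_j(0)$ increases with $d$ and $j$. For $s\in\{2k,2k+1\}$ with $k\ge1$
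it is $u_s(0)=\binom{d+2k-1}{k}/\binom{2k-1}{k}$, and $u_1(0)=2$ for $s=1$. One
finds that $u_j(0)\le425$ for $s/2<j\le s$, except for the six pairs $(s,j)$
listed in Table \ref{T1}. For these six we use Lemma \ref{parabola}(b) with
\eqref{beta}, and for all other pairs we use Lemma \ref{parabola}(a). The table
gives the resulting constants. We round $A$ and $T$ up, which preserves
\eqref{par}.

\begin{table}[ht]
\begin{tabular}{c|ccc|r}
$(s,j)$&$M^2$&$A$&$T$&$\varphi(R_*)\ge$\\\hline
all others&$425$&3.027&6.06&$1.94$\\
$(12,12)$&$4485/7$&3.062&6.85&$1.73$\\
$(13,13)$&$4485/7$&3.092&6.78&$1.14$\\
$(16,15)$&$6525/11$&3.065&6.67&$1.62$\\\hline
$(14,14)$&$10005/11$&3.252&7.16&$-4.00$\\
$(15,15)$&$10005/11$&3.277&7.10&$-5.08$\\
$(16,16)$&$13485/11$&3.413&7.43&$-14.52$
\end{tabular}
\medskip
\caption{Constants in \eqref{par} for $u=u_j$ and $d\le16$.}\label{T1}
\end{table}

For each row, with the tabulated constants, put
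\[
\varphi(R)=R\Bigl(\pi-A+\frac{\log^2(R/M)}{T}\Bigr).
\]
Then \eqref{par} says that
\begin{equation}\label{phi}
\pi-\arg u_j\ge\varphi(|u_j|)/|u_j| .
\end{equation}
The derivative of $\varphi$ is quadratic in $\log R$. The function first
increases, then decreases to a local minimum at
\[
R_*=M\exp\bigl(\sqrt{1-(\pi-A)T}-1\bigr),
\]
and then increases again. In every row $\varphi(\sqrt2)>1.5$.

Put $R_0=7$ for $s=14,15$, and $R_0=5$ for $s=16$. In the last three rows we have
$1.15<\varphi(R_0)<1.5$ and $R_*>42$. In particular, $\varphi$ decreases on
$[R_0,R_*]$ in these rows.

\begin{Lemma}\label{good}
Let $d\le16$ and $s/2<j\le s$. If $j<s$ or $s\le13$, then $e_j\ge0$. If $s\ge14$
and $e_s<0$, then $|u_s|>R_0$ and $\arg u_s>2.94$.
\end{Lemma}

\begin{proof}
Put $R=|u_j|$. If $R\le\sqrt2$, then Lemma \ref{parabola}(a) gives
\[
(\arg u_j)^2\le\log1226\cdot\log\sqrt2<\pi^2/4,
\]
so Lemma \ref{match}(b) applies. If $R\ge\sqrt2$, then
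$\arcsin(1/R)\le\pi\sqrt2/(4R)<1.12/R$. By \eqref{phi}, Lemma \ref{match}(b) then
applies as soon as $\varphi(R)\ge1.12$. This holds for all $R\ge\sqrt2$ in the
first four rows, and for $\sqrt2\le R\le R_0$ in the last three. Finally, $e_s<0$
forces $\arg u_s>\pi-\arcsin(1/5)>2.94$.
\end{proof}

\subsection{A proof of the upper bound in Theorem \ref{positive}}

Let $d\le13$. Take $s=d-1$ and $g_j=\delta_{d-j}$. By \eqref{hibi}, the numbers
$g_0,\ldots,g_s$ satisfy the hypothesis of Lemma \ref{match}(a). Since $g_d=1$,
Lemma \ref{good} gives $\Im\sum_{j=0}^dg_ju_j\ge\Im u_d$. By Lemma \ref{harmonic}
and \eqref{shift}, it is enough to show $\arg u_d\le\pi$.

If $d\le12$, then $u_d(0)\le3u_s(0)\le3\binom{21}{5}/\binom95<e^{2\pi}$, and
Lemma \ref{parabola}(a) applies. If $d=13$, then
$u_d=\prod_{r=6}^{12}(z+31-r)/(z+r)$, and Lemma \ref{parabola}(b) gives
\[
\arg u_d\le\sum_{r=6}^{12}\arcsin\frac{31-2r}{31}<3.07 .
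\]
This proves the upper bound. \qed

\subsection{A proof of the lower bound in Theorem \ref{positive}}

Let $d\le16$, and let $s$ be the degree of $\Pc$. For $s=0$ the roots are
$-1,\ldots,-d$, so assume $s\ge1$. By \eqref{stanley}, \eqref{shift} and Lemmas
\ref{harmonic} and \ref{match}(a), it suffices to prove, for every $y>0$, that
\begin{equation}\label{goal}
\sum_{s/2<j\le s}\delta_je_j\ge0 .
\end{equation}
By Lemma \ref{good}, only the last term can be negative, and we may assume
\[
s\in\{14,15,16\},\qquad R:=|u_s|>R_0,\qquad\arg u_s>2.94 .
\]
We show that the last term is outweighed by its neighbours.

\smallskip
{\em Step 1: the moduli.} The quotient $2\log|t_r|/(d(2r+d))$ is the mean value of
$1/(v+y^2)$ over $r^2\le v\le(r+d)^2$. Hence
\begin{equation}\label{mono}
\frac{\log|t_r|}{2r+d}\ \text{ decreases with }r .
\end{equation}
As $|u_c|\ge1$, it follows that $|u_j|\ge R^\kappa$ for $c\le j\le s$, where
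\[
\kappa=\frac{\sum_{r=c}^{j-1}(2r+d)}{\sum_{r=c}^{s-1}(2r+d)}
\ge\frac{(j-c)(j+c-1+s)}{(s-c)(2s+c-1)} .
\]
The inequality holds because $\kappa$ increases with $d$, and $d\ge s$.

For $s=14$, \eqref{mono} also gives
$|t_5t_6|\ge R^{(22+2d)/(140+7d)}\ge7^{0.21}>3/2$. So $|u_i|\le2/3$ for $i\le5$,
while $|\Im u_6|=dy/((6+d)^2+y^2)\le1/2$. Therefore, for all $s/2<j\le s$,
\[
e_j\ge\Im u_j-\varepsilon,\qquad\text{where }
\varepsilon=\begin{cases}2/3,&s=14,\\1,&s=15,16.\end{cases}
\]

\smallskip
{\em Step 2: the arguments.} Lemma \ref{parabola}(b) gives
$\arg t_r\le\arcsin(8/(r+8))$. Subtracting these bounds from $2.94$, we get
$\arg u_j\ge1.24$ for $j\ge s-4$, and $\arg u_{11}\ge0.97$ for $s=16$. The same
lemma, with \eqref{beta}, gives the upper bounds for $\arg u_j$ in Table
\ref{T2}. Combined with Step 1, these yield $\Im u_j\ge p_j(R)$ for the functions
$p_j$ in that table.

\begin{table}[ht]
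\begin{tabular}{cc|ccccc}
$s$&&$j=10$&$j=11$&$j=12$&$j=13$&$j=14$\\\hline
14&$\arg u_j\le$&1.574&2.032&2.462&2.868&\\
&$p_j(R)$&$.94R^{.37}$&$.89R^{.52}$&$.62R^{.67}$&$.27R^{.83}$&\\\hline
15&$\arg u_j\le$&&1.685&2.117&2.525&2.911\\
&$p_j(R)$&&$.94R^{.38}$&$.85R^{.52}$&$.57R^{.67}$&$.22R^{.83}$\\\hline
16&$\arg u_j\le$&&1.473&1.905&2.313&2.699\\
&$p_j(R)$&&$.82R^{.32}$&$.94R^{.44}$&$.73R^{.57}$&$.42R^{.71}$
\end{tabular}
\medskip
\caption{Lower bounds $p_j(R)$ for $\Im u_j$.}\label{T2}
\end{table}

\smallskip
{\em Step 3: the $\delta$-vector.} We have $d+1-s\le17-s$. So Proposition
\ref{window} shows that each of the following sums is at least $\delta_s$:
\[
\begin{array}{lll}
s=14:&\delta_{10}+\delta_{11}+\delta_{12},\ \ \delta_{11}+\delta_{12}+\delta_{13};\\
s=15:&\delta_{11}+\delta_{12},\ \ \delta_{12}+\delta_{13},\ \ \delta_{13}+\delta_{14};\\
s=16:&\delta_{11},\ \ \delta_{12},\ \ \delta_{13},\ \ \delta_{14}.
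\end{array}
\]
These are sums over intervals, so their coefficient matrix is totally unimodular.
Since $e_j\ge0$ for $j<s$, we obtain
\[
\sum_{s/2<j<s}\delta_je_j\ge\delta_s\min_J\sum_{j\in J}e_j ,
\]
where $J$ runs over the minimal sets meeting all the intervals. These sets are
\[
\begin{array}{ll}
s=14:&\{11\},\ \{12\},\ \{10,13\};\\
s=15:&\{11,13\},\ \{12,13\},\ \{12,14\};\\
s=16:&\{11,12,13,14\}.
\end{array}
\]
Thus \eqref{goal} follows once we know that $\sigma(R)+\Im u_s\ge0$, where
\[
\sigma(R)=\min_J\Bigl(\sum_{j\in J}p_j(R)-(|J|+1)\varepsilon\Bigr).
\]

\smallskip
{\em Step 4: the comparison.} If $\arg u_s\le\pi$, then $\Im u_s\ge0$. Otherwise
$\Im u_s\ge R(\pi-\arg u_s)\ge\varphi(R)$ by \eqref{phi}. So it remains to check
that $\sigma(R)\ge\max(0,-\varphi(R))$ for $R\ge R_0$. Table \ref{T3} does this on
five intervals for each $s$. Since $\sigma$ is increasing, it is evaluated at the
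left endpoint. The function $-\varphi$ is evaluated at the right endpoint, or at
$R_*$ for the last interval.

\begin{table}[ht]
\begin{tabular}{cc|ccccc}
$s=14$&$R\in$&$[7,16]$&$[16,23]$&$[23,28]$&$[28,33]$&$[33,\infty)$\\
&$\sigma\ge$&0.94&2.42&3.20&3.69&4.14\\
&$-\varphi\le$&0.87&2.31&3.08&3.61&4.00\\\hline
$s=15$&$R\in$&$[7,12]$&$[12,18]$&$[18,24]$&$[24,32]$&$[32,\infty)$\\
&$\sigma\ge$&0.44&1.82&3.24&4.51&6.05\\
&$-\varphi\le$&0.20&1.77&3.08&4.32&5.08\\\hline
$s=16$&$R\in$&$[5,11]$&$[11,20]$&$[20,30]$&$[30,42]$&$[42,\infty)$\\
&$\sigma\ge$&1.42&4.63&8.19&11.40&14.68\\
&$-\varphi\le$&1.01&4.59&8.05&11.22&14.52
\end{tabular}
\medskip
\caption{The comparison of $\sigma$ and $-\varphi$.}\label{T3}
\end{table}

This proves \eqref{goal} and completes the proof of Theorem \ref{positive}. \qed

\section{Counterexamples in the remaining dimensions}

The other half of Theorem \ref{main} is the following.

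\begin{Theorem}\label{negative}
{\rm (a)} For every $d\ge14$ there are an integer $m\ge1$ and an integral
$d$-simplex with $\delta$-polynomial
\[
1+mt^{\lfloor(d+1)/2\rfloor}+mt^{\lceil(d+1)/2\rceil}
\]
whose Ehrhart polynomial has a root with $\Re(\alpha)>d-1$.

{\rm (b)} For every $d\ge17$ there is an integral $d$-simplex with
$\delta$-polynomial $1+25t^6+t^{12}$, and its Ehrhart polynomial has a root with
$\Re(\alpha)<-d$.
\end{Theorem}

\subsection{The simplices}

Represent the elements of a finite subgroup $\Gamma\subset(\RR/\ZZ)^{d+1}$ by
vectors in $[0,1)^{d+1}$, and call the sum of the coordinates the {\em height}. If
all heights are integers, then there is an integral $d$-simplex for which
$\delta_j$ is the number of elements of height $j$ (see \cite{BH}).

For (a), let $\Gamma$ be generated by $\frac1{2m+1}(1,-1,\ldots,1,-1)$ if $d$ is
odd, and by $\frac1{2m+1}(1,-1,\ldots,1,-1,1,1,-2)$ if $d$ is even. For odd $d$,
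all $2m$ nonzero elements have height $(d+1)/2$; this $\delta$-polynomial is one
of those in \cite{Hig}. For even $d$, the $k$th multiple of the generator has
height $d/2$ if $1\le k\le m$, and height $d/2+1$ if $m<k\le2m$.

For (b), take the $27$ affine functions $\FF_3^2\to\FF_3$. For each, list its nine
values twice, divide by $3$, and append $d-17$ zeros. The three constant functions
give the heights $0,6,12$, and the other $24$ give the height $6$. These simplices
appear in the classification of Higashitani, Nill and Tsuchiya \cite{HNT}.

\subsection{How to find a root}

\begin{Lemma}\label{wind}
Let $u$ be a standard product, let $v$ be a real rational function with $|v|\le1$
on $\Re(z)\ge0$, and let $N>2$ satisfy $u(0)>N+v(0)$. Suppose that
$\arg u>\pi+|\arg(N+v)|$ at every point $z=-y\ii$, $y>0$, at which $|u|=|N+v|$.
Then $u+N+v$ has a zero with $\Re(z)>0$.
\end{Lemma}

\begin{proof}
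The function $G=\log u-\log(N+v)$ is holomorphic on the closed fourth quadrant and
at infinity, and $G(0)>0>G(\infty)$. The positive real axis is mapped to a real
path from $G(0)$ to $G(\infty)$. The negative imaginary axis is mapped to a path
with the same endpoints which meets the imaginary axis only above $\pi\ii$. So the
image of the boundary of the quadrant winds once around $\pi\ii$. By the argument
principle, $G$ takes this value inside the quadrant.
\end{proof}

Below, functions are again evaluated at $z=-y\ii$. By \eqref{factor}, the modulus
of a nonconstant factor decreases with $y$, and its argument attains its minimum
over an interval of values of $y$ at an endpoint. With $x=r/d$ and $\eta=y/d$ we
have
\begin{equation}\label{scale}
|t_r|^2=\frac{(1+x)^2+\eta^2}{x^2+\eta^2},\qquad
\arg t_r=\arctan\frac{\eta}{\eta^2+x(1+x)} .
\end{equation}

\subsection{A proof of Theorem \ref{negative}(a)}

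Take $s=d-1$, so that $c=\lfloor d/2\rfloor$. By \eqref{shift}, we need a zero of
$u_d+2m$ with $\Re(z)>0$, where $u_d=u_ct_c\cdots t_{d-1}$.

We claim that $\arg u_d>\pi$ for $1\le\eta\le8/7$. For $d=14$ this is the range
$14\le y\le16$. There the arguments of $t_7,\ldots,t_{13}$ are at least
\[
0.507,\quad0.478,\quad0.450,\quad0.422,\quad0.394,\quad0.368,\quad0.344,
\]
with sum $2.963$, and $u_c=(z+20)/(z+13)$ has argument at least $0.211$. For
$d\ge15$ we have $(c+k)/d\le(7+k)/14$ for $0\le k\le6$. So by \eqref{scale} the
same seven bounds hold for $t_c,\ldots,t_{c+6}$. There is also an eighth factor
$t_{c+7}$, with argument at least $\arctan(1/3)>0.32$. This proves the claim.

Each of the at least seven factors $t_r$ has $7/15\le x\le1$. By \eqref{scale},
$|t_r|^2\ge9/4$ at $\eta=8/7$. The value of $|t_r|^2$ at $\eta=1$ is larger by the
factor
\[
\frac{1+\xi/(1+x^2)}{1+\xi/(1+(1+x)^2)}\ge\frac{1+\xi/2}{1+\xi/3}=\frac{113}{108},
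\qquad\text{where }\xi=\frac{15}{49}.
\]
Hence, as $\eta$ runs through $[1,8/7]$, the modulus $|u_d|$ stays above $17$ and
decreases by at least $(3/2)^7((113/108)^{7/2}-1)>2$. So it passes through an even
integer $2m$, which it attains for no other $y$. Lemma \ref{wind} applies with
$N=2m$ and $v=0$. \qed

\subsection{A proof of Theorem \ref{negative}(b)}

Take $s=12$. By \eqref{shift}, we need a zero of $u+25+v$ with $\Re(z)>0$, where
\[
u=u_{12}=t_6\cdots t_{11},\qquad v=u_0=1/(t_0\cdots t_5).
\]
Clearly $u(0)>25$ and $v(0)=0$. Let $y$ be such that $|u|=|25+v|$.

If $y\ge d$, then \eqref{scale} gives $|t_r|^2\le(3+\sqrt5)/2$ and so $|u|<18$,
which is impossible. Thus $y<d$, and $|t_r|^2\ge2$ for $0\le r\le5$. It follows
that $|v|\le1/8$, whence
\[
24.875\le|u|\le25.125,\qquad|\arg(25+v)|<0.006 .
\]
By Lemma \ref{wind}, it is enough to show $\arg u\ge3.15$.

Let $d=17$. Then $|u|>25.5$ at $y=14.9$, and $|u|<24.6$ at $y=15.1$. So
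$14.9<y<15.1$. On this interval the arguments of $t_6,\ldots,t_{11}$ are at least
\[
0.611,\quad0.575,\quad0.540,\quad0.507,\quad0.475,\quad0.445,
\]
with sum $3.153$.

Let $d\ge18$. At $y=15$ the modulus $|u|$ increases with $d$, and it exceeds $29$
for $d=18$. So $15<y<d$. At both endpoints $y=15$ and $y=d$, the argument of $t_r$
increases with $d$. Hence the values for $d=18$ give the lower bounds
\[
0.605,\quad0.575,\quad0.547,\quad0.519,\quad0.490,\quad0.460,
\]
with sum $3.196$. This proves Theorem \ref{negative}, and with it Theorem
\ref{main}. \qed

\begin{Example}
For $d=14$, the modulus $|u_d|$ exceeds $35$ at $y=14$ and is less than $24$ at
$y=16$. So we may take $m=12$. The simplex with $\delta$-polynomial
$1+12t^7+12t^8$, of normalized volume $25$, is therefore a counterexample to
Conjecture \ref{conj} of the smallest possible dimension.
\end{Example}

\begin{Remark}
The question of a lower bound for the real parts in general dimension is raised in
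\cite{Hig}. The method of Section 2 gives $\Re(\alpha)\ge-d(d+6)/12$ for all
$d\ge6$. Indeed, let $s$ be the degree and replace $z$ by $z+X$, where
$X=d(d-6)/12$. The proofs of Lemmas \ref{harmonic} and \ref{match} are unaffected,
and
\[
\log u_s(X)\le\frac{ds/2}{X+s/2}\le6<\log425 .
\]
So the first row of Table \ref{T1} applies to all $j$, and every $e_j$ is
nonnegative.

The order $d^2$ cannot be improved. Listing the values of the affine functions $k$
times gives the $\delta$-polynomial $1+25t^{3k}+t^{6k}$ in dimension $d=9k-1$.
With $s=6k$ and $z=d^2\zeta$, the function $u_s+25+u_0$ tends to
$25+2\cosh(1/(3\zeta))$, locally uniformly for $\zeta\ne0$. The limit has a zero
with $\Re(\zeta)>0.053$. By Hurwitz's theorem, there is a root with
$\Re(\alpha)<-d^2/19$ for all large $k$. We have not determined the best constant,
which thus lies between $1/19$ and $1/12$.
\end{Remark}

\end{document}
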